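\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{}^{t}}
\newcommand{\hb}{\bar h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{The surface correction to the effective conductivity\\ of a periodized random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma(A,\mu)$ be the effective conductivity of a stationary, uniformly elliptic, possibly non-symmetric random matrix field on $\R^d$, $d\ge2$. Let $\sigma(A^N,\eta)$ be that of the periodic medium obtained by repeating a sample of side $N$. Owhadi proved that $\sigma(A^N,\eta)\to\sigma(A,\mu)$ almost surely. We identify the error. If the range of dependence is finite and $d\ge3$, then almost surely, along the integers,
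$$\lim_{N\to\infty}N\big(\sigma(A^N,\eta)-\sigma(A,\mu)\big)=\sigma^{(1)},$$
where $\sigma^{(1)}$ is given by a Weyl decomposition along the interface between two independent samples. The bias is $\sigma^{(1)}N^{-1}+\sigma^{(2)}N^{-2}+o(N^{-2})$ for $d\ge3$, and $\sigma^{(1)}N^{-1}+O(N^{-2+\eps})$ for $d=2$. In every dimension the fluctuations are asymptotically Gaussian at scale $N^{-d/2}$.

The first term of the bias is also obtained for a larger class of mixing media. This class contains the Gaussian media with correlations $O(|x|^{-\beta})$, $\beta>1$, and the threshold $1$ cannot be lowered. We prove that $\sigma^{(1)}$ is generically non-zero for Poisson spherical inclusions, so that the rate $N^{-1}$ is exact even among isotropic media.
\end{abstract}

\tableofcontents

\section{Introduction}

The effective conductivity of an ergodic medium, constructed in \cite{Ko80} and \cite{PV79}, is defined by a problem on the whole space. In practice one holds a sample of finite side $N$, and the simplest way to use it is to repeat it periodically. H. Owhadi \cite{Ow03} proved that the conductivity so obtained converges almost surely, by showing that the Weyl decomposition is stable under periodization. A. Bourgeat and A. Piatnitski \cite{BP04} obtained a small algebraic rate under a mixing condition.

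Sharp results are known for a different procedure, in which one periodizes the law of the medium. For independent conductances, where the two procedures coincide, we refer to \cite{GNO15} for the rates and to \cite{GN16,DGO20} for the central limit theorem. For Gaussian media, N. Clozeau, M. Josien, F. Otto and Q. Xu \cite{CJOX24} proved that periodizing the law gives a bias $O(N^{-d})$.

When a correlated sample is periodized, its opposite faces do not fit and the periodic medium has seams. It was conjectured in \cite{EGMN15} that the seams create a bias of order $N^{-1}$. This is supported in \cite{CJOX24} by a formal computation for a variant with Neumann conditions. It is argued there that the leading coefficient is generically non-zero, even for isotropic media, and the order $N^{-d/2}$ of the fluctuations is stated as expected. On the rigorous side, the corrector estimates of \cite{GO15,AKM19} and a cut-off give the upper bound $O(N^{-1})$ for $d\ge3$, with a logarithmic loss for $d=2$. The closest work on boundary layers is \cite{BFJR24}, which proves almost optimal decay for the Dirichlet problem in a half-space ($d\ge3$, under a spectral gap) and applies it to an oversampled cell formula. Interfaces between two media are studied in \cite{JR21}. To our knowledge, neither the existence of a coefficient of order $N^{-1}$ nor its non-vanishing has been proved.

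This paper proves both. An exact formula (proposition \ref{P:id}) writes the error as a centered term plus a term which is quadratic in a boundary layer. It gives a bound for every ergodic medium (theorem \ref{T:rate}). The quadratic term converges under a mixing condition (theorem \ref{T:surf}). For a finite range of dependence we obtain the next term of the bias and the limit law (theorem \ref{T:main}). Theorems \ref{T:gauss} and \ref{T:balls} show that the rates are attained. We do not obtain the second coefficient of the bias when $d=2$, and we do not treat the discrete operator of \cite{Ow03}.

The only results of quantitative homogenization that we assume are whole-space estimates from \cite{GO15} and \cite{GNO21}, stated in subsections \ref{S:fr} and \ref{S:gauss}. Techniques borrowed from other works are credited where they are used.

\section{General set up}

\subsection{The ergodic space}

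Fix $d\ge2$ and $\lambda\in(0,1]$. Let $X$ be the set of measurable fields $\eta$ of $d\times d$ matrices on $\R^d$, not necessarily symmetric, such that
$$l\cdot\eta(x)l\ge\lambda|l|^2,\qquad|\eta(x)l|\le\lambda^{-1}|l|\qquad(l\in\R^d),$$
with the Borel $\sigma$-algebra of $L^1_{loc}$. Put $A(x,\eta)=\eta(x)$ and $\tau_x\eta=\eta(x+\cdot)$. Let $\mu$ be a probability on $X$, invariant and ergodic under $(\tau_x)_{x\in\R^d}$. This covers both continuous operators of \cite{Ow03}. We write $\la\cdot\ra$ for expectations, and identify a function $f$ on $X$ with the field $f(\tau_x\eta)$.

The law $\mu$ is \emph{mixing} if $\la f_1\,f_2\circ\tau_x\ra\to\la f_1\ra\la f_2\ra$ as $|x|\to\infty$, for all $f_1,f_2\in L^2(\mu)$. It has \emph{unit range} if the restrictions of $\eta$ to two sets at distance larger than $1$ are independent. Any finite range reduces to this case by scaling.

\subsection{Weyl decomposition and periodization}

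Differential operators, and the words potential and solenoidal, apply to matrix fields column by column. A field $\xi$ is called \emph{$A$-harmonic} in an open set if it is potential and $A\xi$ is solenoidal there. Let $F^2_{pot}$ and $F^2_{sol}$ be the spaces of stationary square integrable fields of mean zero which are respectively potential and solenoidal. By the Weyl decomposition and the Lax--Milgram lemma, there are unique matrix fields $v\in F^2_{pot}$, $q\in F^2_{sol}$ and a unique constant matrix $\sigma=\sigma(A,\mu)$ with
$$A(I+v)=\sigma+q.$$
A star denotes the objects associated to the transposed field $\tr A$. Computing $\la\tr(I+v^*)A(I+v)\ra$ in two ways gives $\sigma^*=\tr\sigma$.

Let $Q=(0,N)^d$, identified with the torus $T^d_N$, and let $A^N$ be the periodic extension of $A|_Q$. Let $v^N$ be the gradient of the periodic corrector: $I+v^N$ is periodic, $A^N$-harmonic and has average $I$. We study
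$$\sigma_N=\sigma(A^N,\eta)=\fint_QA(I+v^N).$$

Let $\gamma_t$ be the centered Gaussian density of covariance $t^2I$, and write $f_t=f*\gamma_t$. Define
$$\omega(t)^2=\la|v_t|^2+|q_t|^2+|v_t^*|^2+|q_t^*|^2\ra,\qquad
\Xi_N=\fint_Q(A-\sigma)(I+v)=\fint_Q(q-\sigma v).$$
The function $\omega$ is bounded and non-increasing, and tends to $0$ by ergodicity. The matrix $\Xi_N$ is the average of the homogenization commutator of \cite{DGO20}. It has mean zero.

\subsection{The boundary layer}

Write $(\curl f)_{mn}=\partial_nf_m-\partial_mf_n$ for a vector field $f$, and $(\Div H)_m=\sum_n\partial_nH_{mn}$ for a skew-symmetric matrix field $H$. Let $U$ be an open cube or half-space and let $h(x)$ be the distance to $\partial U$. In $U$ we define, column by column,
\begin{equation}\label{layer}
\begin{aligned}
\varphi&=-\int_0^ht\,\Div v_t\,dt,&\qquad g&=\big(v_t+t\,(\Div v_t)\nabla h\big)\big|_{t=h},\\
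S&=-\int_0^ht\,\curl q_t\,dt,& j&=\big(q_t+t\,(\curl q_t)\nabla h\big)\big|_{t=h},
\end{aligned}
\end{equation}
and $r=j-Ag$. Thus $\varphi$ consists of $d$ functions $\varphi_k$, and $S$ of $d$ skew-symmetric matrices $S_k$. In \cite{Ow03} the primitives of $v$ and $q$ are cut off at one distance from $\partial U$. Here the oscillations of scale $t$ are cut off at distance $t$.

\begin{Lemma}\label{L:layer}
Extend $\varphi$ and $S$ by zero outside $U$. Almost surely, $\nabla\varphi=1_U(v-g)$ and $\Div S=1_U(q-j)$ in $\R^d$. Moreover $\la|g(x)|^2+|j(x)|^2\ra\le C\omega(h(x)/2)^2$.
\end{Lemma}

Consequently, in $U$,
\begin{equation}\label{res}
A(I+\nabla\varphi)=\sigma+\Div S+r.
\end{equation}

\subsection{Weyl decomposition along an interface}

Assume in this subsection that
\begin{equation}\label{H}
\int_0^\infty\omega(t)^2\,dt<\infty.
\end{equation}
Fix $i\in\{1,\dots,d\}$ and let $\eta^+,\eta^-$ be independent with law $\mu$. The \emph{$i$-th interface medium} is equal to $\eta^\pm$ on $\{\pm x_i>0\}$. In each half-space we compute the fields \eqref{layer} from the corresponding environment.

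On $\hat X=X\times X\times\R$, the infinite measure $\hat\mu=\mu\otimes\mu\otimes ds$ is invariant under
$$\hat\tau_x(\eta^+,\eta^-,s)=(\tau_x\eta^+,\tau_x\eta^-,s+x_i).$$
We identify a function $f$ on $\hat X$ with the field $f(\hat\tau_x(\eta^+,\eta^-,0))$. Then $\int f\,d\hat\mu$ is its expected integral per unit area of the interface. The fields $A,g,r,r^*$ are of this form, and the last three belong to $L^2(\hat\mu)$ by \eqref{H}.

Let $\mathcal T$ be the linear span of the products $\chi(s)f^+(\eta^+)f^-(\eta^-)$, where $\chi\in C_c^\infty(\R)$ and $f^\pm$ are convolutions of bounded stationary fields with functions of $C_c^\infty(\R^d)$. It is dense in $L^2(\hat\mu)$, and stable under translations and derivatives. Let $\hat F^2_{pot}$ be the closure of $\{\nabla u:u\in\mathcal T\}$. Let $\hat F^2_{sol}$ be the closure of the set of fields $\Div H$, with $H$ skew-symmetric and $H_{mn}\in\mathcal T$.

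\begin{Proposition}\label{P:weyl}
One has the orthogonal decomposition $L^2(\hat\mu)^d=\hat F^2_{pot}\oplus\hat F^2_{sol}$.
\end{Proposition}

By the Lax--Milgram lemma there is a unique matrix field $w_i\in\hat F^2_{pot}$ with $Aw_i+r\in\hat F^2_{sol}$. We define
\begin{equation}\label{s1}
\sigma^{(1)}=\sum_{i=1}^d\int_{\hat X}\tr r^*\,(w_i-g)\,d\hat\mu,
\end{equation}
the $i$-th term being computed in the $i$-th interface medium. Lemma \ref{L:layer} and proposition \ref{P:weyl} are proved in subsection \ref{S:first}.

\section{Main results}

\subsection{An exact formula for the error}

Take $U=Q$ and extend the fields \eqref{layer} periodically. Put
$$w=v^N-\nabla\varphi,\qquad D=v^N-v=w-g.$$
Then $w$ is the gradient of a periodic function, and $A^Nw+r$ is solenoidal on $T^d_N$ by \eqref{res}.

\begin{Proposition}\label{P:id}
If $\xi\in L^2(Q)$ is $A$-harmonic in $Q$, then
\begin{equation}\label{id0}
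\int_Q(A-\sigma)\xi=\int_Q\tr r^*\xi.
\end{equation}
In particular,
\begin{equation}\label{id}
\sigma_N-\sigma=\Xi_N+\fint_Q\tr r^*D.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{res}, $\tr A-\tr\sigma=r^*+\Div S^*-\tr A\nabla\varphi^*$. The extension of $\Div S^*$ by zero is solenoidal in $\R^d$, so $\Div S^*$ is orthogonal to the gradient $\xi$. The last term is orthogonal to $\xi$ because $\varphi^*\in H^1_0(Q)$. This proves \eqref{id0}. Since $v^N$ has average zero, $\sigma_N-\sigma=\fint_Q(A-\sigma)(I+v+D)$. It remains to take $\xi=D$.
\end{proof}

\begin{Theorem}\label{T:rate}
For every ergodic $\mu$ and every $N>0$,
$$|\la\sigma_N\ra-\sigma|\le\big\la|\sigma_N-\sigma-\Xi_N|\big\ra\le\frac{C(d,\lambda)}N\int_0^N\omega(t)^2\,dt.$$
\end{Theorem}

\begin{proof}
The energy estimate gives $\|w\|_{L^2(Q)}\le\lambda^{-1}\|r\|_{L^2(Q)}$. By \eqref{id}, the Cauchy--Schwarz inequality and lemma \ref{L:layer}, the middle term is at most $C\fint_Q\omega(h/2)^2$. The level sets of $h$ have area at most $2dN^{d-1}$.
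\end{proof}

\subsection{The surface term}

\begin{Theorem}\label{T:surf}
If $\mu$ is mixing and satisfies \eqref{H}, then $N(\sigma_N-\sigma-\Xi_N)\to\sigma^{(1)}$ in $L^1(\mu)$. In particular,
$$\lim_{N\to\infty}N\big(\la\sigma_N\ra-\sigma\big)=\sigma^{(1)}.$$
\end{Theorem}

The proof is in subsection \ref{S:surf}. If $\mu$ has unit range, then $\omega(t)^2\le Ct^{-d}$ by \cite{GO15}, so the theorem applies for every $d\ge2$. In this case we obtain more, with no assumption of smoothness or symmetry.

\begin{Theorem}\label{T:main}
Assume that $\mu$ has unit range.
\begin{enumerate}
\item[(i)] If $d\ge3$, there is a matrix $\sigma^{(2)}$ such that
$$\la\sigma_N\ra=\sigma+\frac{\sigma^{(1)}}N+\frac{\sigma^{(2)}}{N^2}+o(N^{-2}).$$
If $d=2$, then $\la\sigma_N\ra=\sigma+\sigma^{(1)}/N+O(N^{-2+\eps})$ for every $\eps>0$.
\item[(ii)] For $d\ge2$, $p<\infty$ and $N\ge4$, with $C=C(d,\lambda,p)$,
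$$\|\sigma_N-\la\sigma_N\ra-\Xi_N\|_{L^p(\mu)}\le CN^{-(d+1)/2},\qquad\|\Xi_N\|_{L^p(\mu)}\le CN^{-d/2}.$$
Moreover $N^{d/2}(\sigma_N-\la\sigma_N\ra)$ converges in law to a centered, possibly degenerate, Gaussian matrix $Z$.
\end{enumerate}
\end{Theorem}

The proof is in subsection \ref{S:fr}. The theorem, Markov's inequality and the Borel--Cantelli lemma give the following.

\begin{Corollary}
Assume that $\mu$ has unit range. If $d\ge3$, then for $\mu$-almost all $\eta$, along the integers,
$$\lim_{N\to\infty}N\big(\sigma(A^N,\eta)-\sigma(A,\mu)\big)=\sigma^{(1)}.$$
If $d=3$, then $N^{3/2}(\sigma_N-\sigma-\sigma^{(1)}/N)\to Z$ in law. If $d=2$, then $N(\sigma_N-\sigma)\to\sigma^{(1)}+Z$ in law.
\end{Corollary}

\section{Applications}

\subsection{Gaussian media}\label{S:gauss}

Let $A(x)=\Phi(G(x))$. Here $\Phi$ is Lipschitz with uniformly elliptic values, and $G$ is a stationary Gaussian field whose covariance is continuous and $O((1+|x|)^{-\beta})$, $\beta>0$. The ensembles of \cite{CJOX24} are of this form, with $\beta>d$.

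For $\beta<2$, theorem 2 of \cite{GNO21} implies that the primitives of $v$ and $q$, normalized to have average zero on the unit ball, have second moment $O((1+|x|)^{2-\beta})$ in $L^2(B_1(x))$. This also holds for systems. Integrating by parts against $\gamma_t$ gives
\begin{equation}\label{gno}
\omega(t)^2\le Ct^{-\beta}\qquad(t\ge1).
\end{equation}

\begin{Theorem}\label{T:gauss}
If $\beta>1$, then $N(\la\sigma_N\ra-\sigma)\to\sigma^{(1)}$. If $\beta<1$, the bias is $O(N^{-\beta})$, and there are media of this class for which it is not $o(N^{-\beta})$.
\end{Theorem}

\subsection{Poisson inclusions}

Let $b$ be the indicator function of the union of the balls of radius $1/2$ centered at the points of a Poisson process of intensity $\nu>0$. Let $A=(1+zb)I$ with $z>-1$. This medium is isotropic and has unit range.

\begin{Theorem}\label{T:balls}
Let $d\ge2$. For this medium $\sigma^{(1)}=c(\nu,z)I$, where $c(\nu,\cdot)$ is analytic on $(-1,\infty)$. For every $\nu$ outside a locally finite subset of $[0,\infty)$, the function $c(\nu,\cdot)$ has only isolated zeros.
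\end{Theorem}

Both theorems are proved in subsection \ref{S:app}.

\section{Proofs}

\subsection{Main results: mixing media}

\subsubsection{Proof of lemma \ref{L:layer} and proposition \ref{P:weyl}}\label{S:first}

Let $f$ be $v$ or $q$. Since $\gamma_t=\gamma_{t/2}*\gamma_{\sqrt3t/2}$, the $L^2(\mu)$ norms of $f_t$ and $t\nabla f_t$ are at most $C\omega(t/2)$. This gives the bound on $g$ and $j$. Next,
$$\partial_tv_t=t\Delta v_t=t\nabla\Div v_t,\qquad\partial_tq_t=t\Delta q_t=t\Div\curl q_t.$$
Restrict the integrals in \eqref{layer} to $\eps\le t\le h$. The resulting fields are locally Lipschitz on $\R^d$ and vanish near $\partial U$. In $U$, their gradient and divergence are $1_{\{h>\eps\}}(v_\eps-g)$ and $1_{\{h>\eps\}}(q_\eps-j)$. Letting $\eps\to0$ in $L^2(\mu;L^2_{loc})$ proves the lemma.

The two spaces of the proposition are orthogonal by integration by parts. Let $f$ be orthogonal to both, and let $u\in\mathcal T$. Since $\Delta(ue_k)=\nabla\partial_ku+\Div\curl(ue_k)$, the function $x\mapsto\int f_k\,(u\circ\hat\tau_x)\,d\hat\mu$ is harmonic. It is bounded, hence constant. It tends to $0$ as $x_i\to\infty$, because $u$ has bounded support in $s$. Thus $f_k$ is orthogonal to $\mathcal T$, and $f=0$. \qed

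\subsubsection{Proof of theorem \ref{T:surf}}\label{S:surf}

Up to a null set, $T^d_N$ is the disjoint union of the sets
$$P_i=\Big\{x:\ |x_i|<\min_{k\ne i}\min(x_k,N-x_k)\Big\}.$$
For $f$ on $\hat X$ put $\Pi_if(x)=f(\hat\tau_x(\eta,\tau_{Ne_i}\eta,0))$. On $P_i$, the periodic fields $A^N,g,r,r^*$ are the images under $\Pi_i$ of the corresponding fields of the $i$-th interface medium.

\paragraph{An ergodic theorem on the seams.}
Let $f=\Phi(\eta^+,s)\Psi(\eta^-,s)$, where one factor is in $L^1(\mu\otimes ds)$ and the other is bounded. We claim that
\begin{equation}\label{erg}
N^{1-d}\int_{P_i}\Pi_if\longrightarrow\int f\,d\hat\mu\qquad\text{in }L^1(\mu).
\end{equation}
By invariance, the $L^1(\mu)$ norm of the left side is at most the product of the two norms. We may therefore assume that both factors are bounded and have bounded support in $s$. We may then replace $P_i$ by the slab $\{0<x_k<N,\ k\ne i\}$ and, by dominated convergence, fix $x_i=s$.

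Let $m_L$ be the average of $\Pi_if$ over a cube of side $L$ of this hyperplane, and let $m=\la\Phi\ra\la\Psi\ra$. By mixing, as $N\to\infty$,
$$\la m_L\ra\to m,\qquad\la m_L^2\ra\to\fint\fint\la\Phi\,\Phi\circ\tau_{y-x}\ra\la\Psi\,\Psi\circ\tau_{y-x}\ra\,dx\,dy.$$
By mixing again, the last expression tends to $m^2$ as $L\to\infty$. Up to a fraction $O(L/N)$, the section of the slab is tiled by such cubes, and their averages have the same law. This proves \eqref{erg}.

\paragraph{Approximation of $w$.}
Fix $\eps>0$. Choose potentials $u_i$ and skew-symmetric matrices $H_i$ (one for each column), with entries in $\mathcal T$, such that
$$\|w_i-\nabla u_i\|_{L^2(\hat\mu)}+\|A\nabla u_i+r-\Div H_i\|_{L^2(\hat\mu)}\le\eps.$$
They vanish for $|s|\ge K$, for some $K$. Multiply $\Pi_iu_i$ and $\Pi_iH_i$ by a cut-off with bounded gradient in the variables $(x_k)_{k\ne i}$, supported in $[K,N-K]^{d-1}$ and equal to $1$ on $[K+1,N-K-1]^{d-1}$. The products vanish outside $P_i$. Summing over $i$ gives periodic fields $u$ and $H$. On $P_i$, the fields $\nabla u-\Pi_i\nabla u_i$ and $\Div H-\Pi_i\Div H_i$ are bounded uniformly in $N$, and vanish outside a set of volume $O(N^{d-2})$.

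The field $A^N(w-\nabla u)+(A^N\nabla u+r-\Div H)$ is solenoidal on $T^d_N$. Also, $|A\nabla u_i+r-\Div H_i|^2$ is a finite sum of products to which \eqref{erg} applies, as one sees by separating $s>0$ from $s<0$. The energy estimate therefore gives
$$\limsup_{N\to\infty}N^{1-d}\Big\la\int_Q|w-\nabla u|^2\Big\ra\le C\eps^2.$$
By \eqref{H}, $N^{1-d}\la\int_Q|r^*|^2\ra$ is bounded. Finally, \eqref{erg} applies to $\tr r^*(\nabla u_i-g)$. Hence
$$\limsup_{N\to\infty}\Big\la\Big|N^{1-d}\int_Q\tr r^*(w-g)-\sigma^{(1)}\Big|\Big\ra\le C\eps,$$
with $C$ independent of $\eps$. We conclude by \eqref{id}. \qed

\subsection{Main results: finite range of dependence}\label{S:fr}

In this subsection $\mu$ has unit range. We write $Y\prec\theta$ if $\la|Y|^p\ra^{1/p}\le C_p\theta$ for every $p<\infty$, uniformly in $N$ and in the points and radii involved. Such bounds may be multiplied (H\"older) and integrated (Minkowski). We set
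$$[f](x)=\|f\|_{L^2(B_1(x))},\qquad[f]_1(x)=\|f\|_{L^1(B_1(x))},\qquad\zeta^t=t^{-d}\zeta(\cdot/t),$$
and we fix a smooth probability density $\rho$ supported in $B_1$.

The following result of A. Gloria and F. Otto is contained in \cite[corollaries 1 and 2, theorem 2]{GO15}; the bound on $[f]$ follows from their corollary 2 by Caccioppoli's inequality. For symmetric coefficients see also \cite{AKM19}.

\begin{Theorem}[Gloria--Otto]\label{T:GO}
For $f=v,q$ one has $[f]\prec1$, and $f_t\prec t^{-d/2}$ for $t\ge1$, with constants depending only on $d,\lambda,p$. As $t\to\infty$, the integral of $t^{d/2}(v,q)(t\,\cdot)$ against a Schwartz function converges in law to a centered Gaussian variable. This also holds for strongly elliptic systems.
\end{Theorem}

\subsubsection{Glued media}

A \emph{glued medium} is the periodic medium of period $N\ge4$, or an interface medium (for which we put $N=\infty$ and $w=w_i$), or a translate of one of these. Let $\Sigma$ be the union of its seams, $h$ the distance to $\Sigma$, and $\hb=1+h$. Each component of $\R^d\setminus\Sigma$ carries an environment of law $\mu$, defined on all of $\R^d$. In this component $A,v,q$ and the fields \eqref{layer} are computed from that environment. In all cases $w$ is potential and $Aw+r$ is solenoidal. With $D=w-g$, the field $I+v+D=I+\nabla\varphi+w$ is thus $A$-harmonic in $\R^d$. All estimates below also hold for the transposed medium.

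We collect four elementary facts.

(a) For a Schwartz function $\zeta$, for $t>0$ and for the whole-space fields $f=v,q$,
$$f*\zeta^t\prec\|\zeta\|_{W^{2d,1}}\,t^{-d/2}.$$
Indeed, $f_t\prec t^{-d/2}$ also holds for $t\le1$, by $[f]\prec1$ and the Cauchy--Schwarz inequality. It remains to use Taylor's formula for the heat semigroup,
$$\zeta=\sum_{k<d}\frac{(-\Delta/2)^k\zeta}{k!}*\gamma_1+\int_0^1\frac{s^{d-1}}{(d-1)!}\big((-\Delta/2)^d\zeta\big)*\gamma_{\sqrt s}\,ds.$$

(b) If $[f]\prec\theta$ everywhere and $t(y)>0$ is deterministic, then the field $y\mapsto(|f|*|\zeta^{t(y)}|)(y)$ satisfies the same bound. For the part of $f$ within distance $3$ of the point considered, use the Hardy--Littlewood maximal theorem. For the rest, use Minkowski's inequality. From (a) and (b) we obtain
\begin{equation}\label{size}
[g]+[j]+[r]\prec\hb^{-d/2},\qquad\text{and}\qquad[\varphi]+[S]\prec1\ \text{ if }d\ge3.
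\end{equation}

(c) If $\psi\ge0$ is non-increasing and $s\le dN$, the average of $\psi(h)$ over a ball of radius $s$ is at most $Cs^{-1}\int_0^s\psi$.

(d) If a vector field $\xi$ is potential and $A\xi+f$ is solenoidal, then
\begin{equation}\label{comm}
\big((A-\sigma)\xi\big)_k=r_k^*\cdot\xi+\nabla\varphi_k^*\cdot f-\Div\big(S_k^*\xi+\varphi_k^*(A\xi+f)\big),
\end{equation}
where $r_k^*$ is the $k$-th column of $r^*$. This follows from \eqref{res} for $\tr A$ and from $\Div S_k^*\cdot\xi=-\Div(S_k^*\xi)$. Constants may be subtracted from $\varphi_k^*$ and $S_k^*$. For $r^*=0$ this is the commutator identity of \cite{GO15,DGO20}.

\subsubsection{Large-scale regularity}

The next lemma follows the scheme of \cite{AL87,AS16}; see \cite{JR21} for a version at an interface. The two lemmas of this part do not use the independence of $\eta^+$ and $\eta^-$. Taking $\eta^+=\eta^-$, they also apply to the original medium. We write $\|f\|_{y,s}$ for the quadratic mean of $f$ over $B_s(y)$.

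\begin{Lemma}\label{L:lip}
There is a random field $\mathcal K(x)\prec1$ such that $[\xi](x)\le\mathcal K(x)\|\xi\|_{x,L}$ whenever $1\le L\le N$ and $\xi$ is $A$-harmonic in $B_L(x)$.
\end{Lemma}

\begin{proof}
We drop the index $x$. For $2\le s\le2N$ put
$$e(s)=\|r^*\|_s+s^{-1}\inf_c\|(\varphi^*,S^*)-c\|_s.$$
Split the integrals in \eqref{layer} at $t=s$. The part $t\le s$ has quadratic mean $\prec\log s$. The part $t\ge s$ has gradient $\prec s^{-1}$ by (a). With Poincar\'e's inequality, \eqref{size} and (c), this gives $e(s)\prec s^{-1/2}$. Summing over dyadic radii, we get $\sup_{2\le s\le N}s^{1/3}e(s)\prec1$. Hence there is $s_0\ge2$ with $s_0\prec1$ such that $e(s)\le s^{-1/4}$ for $s_0\le s\le N$.

Write $\xi=\nabla u$ for one column. Let $s_0\le s\le L/2$, $\alpha=1/(4d+8)$, $\theta=s^{-\alpha}/2$ and $u'=u*\rho^{\theta s}$. In $B_{s/2}$ we have $\Div(\sigma\nabla u'+F)=0$, where $F=((A-\sigma)\xi)*\rho^{\theta s}$. By \eqref{comm}, $|F|\le C\theta^{-d-1}e(s)\|\xi\|_s$ there. Also $\|u-u'\|_{s/2}\le C\theta s\|\xi\|_s$. Let $\bar u$ solve $\Div\sigma\nabla\bar u=0$ in $B_{s/2}$ with the boundary values of $u'$. The energy estimate and Caccioppoli's inequality give
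$$\|u-\bar u\|_{s/2}\le Cs^{1-\alpha}\|\xi\|_s\le Cs^{-\alpha}\inf_c\|u-c\|_{2s}.$$

Let $E(s)$ be the minimum of $s^{-1}\|u-\ell\|_s$ over affine functions $\ell$, and let $m(s)$ be the norm of the slope of the minimizer. By interior estimates for $\bar u$, there is a small fixed $\kappa>0$ such that, for $2s_0\le s\le L$,
$$E(\kappa s)\le\tfrac12E(s)+Cs^{-\alpha}\big(E(s)+m(s)\big),\qquad m(\kappa s)\le m(s)+C_0E(s).$$
Thus $W=m+2C_0E$ satisfies $W(\kappa s)\le(1+Cs^{-\alpha})W(s)$. Iterating from $s=L$ down to a radius comparable to $s_0$, we obtain $W\le C\|\xi\|_L$ at that radius. Caccioppoli's inequality gives the claim with $\mathcal K=Cs_0^{d/2}$. If $L\le Cs_0$, the claim is trivial.
\end{proof}

The following absorption argument is a variant of one in \cite[chapter 4]{AKM19}.

\begin{Lemma}\label{L:weak}
Let $8\le L\le N$ and $0\le b\le d$. Let $\xi$ be a random field with $[\xi]\prec1$ which is $A$-harmonic in $B_L(x)$. Assume one of the following:
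\begin{enumerate}
\item[(1)] $\fint_{B_L(x)}|\xi|\prec L^{-b}$;
\item[(2)] $\xi*\rho^s(y)\prec s^{-b}$ whenever $s\ge1$ and $B_s(y)\subset B_L(x)$.
\end{enumerate}
Then $[\xi](x)\prec L^{-b}$.
\end{Lemma}

\begin{proof}
In both cases $\xi*\rho^s(y)\prec L^{-b}(L/s)^d$ for all balls $B_s(y)\subset B_L(x)$; for $s\le1$ this follows from $[\xi]\prec1$. Let $B_{8t}(y)\subset B_L(x)$ and $\theta\in(0,1)$. Apply Caccioppoli's inequality to a primitive $u$ of $\xi$, and compare $u$ with $u*\rho^{\theta t}$. This gives
$$\|\xi\|_{y,t}\le C\theta\|\xi\|_{y,3t}+C\|\xi*\rho^{\theta t}\|_{y,2t}.$$
Fix $p\ge2$. Let $m$ be the supremum of $(t/L)^d\la\|\xi\|_{y,t}^p\ra^{1/p}$ over these pairs $(y,t)$; it is finite. Cover $B_{3t}(y)$ by a bounded number of balls of radius $t/2$ centered in it. These balls are again admissible, so $m\le C\theta m+C_{\theta,p}L^{-b}$. For small $\theta$ we get $\|\xi\|_{x,L/8}\prec L^{-b}$. We conclude by lemma \ref{L:lip}.
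\end{proof}

\subsubsection{Decay and locality}

\begin{Lemma}\label{L:decay}
For every $\beta<1$ one has $[w]+[D]\prec\hb^{-\beta}$.
\end{Lemma}

\begin{proof}
We use a standard duality argument, as in \cite{GNO20}. We work on $T^d_N$, or on $\R^d$ if $N=\infty$. For $f\in L^2$, let $Tf$ be the square integrable gradient such that $ATf+f$ is solenoidal. The operator $T$ is bounded on $L^2$, and its adjoint $T^*$ is the same operator for $\tr A$.

Let $f$ be supported in $B_1(y)$, and suppose that $L=|x-y|/(2d)\ge1$. If $f'$ is supported in $B_L(x)$, lemma \ref{L:lip} gives
$$\Big|\int f'\cdot Tf\Big|=\Big|\int f\cdot T^*f'\Big|\le C\mathcal K^*(y)L^{-d/2}\|f\|_{L^2}\|f'\|_{L^2}.$$
This bounds $Tf$ in $L^2(B_L(x))$. A second application of lemma \ref{L:lip} gives
$$[Tf](x)\le C\mathcal K(x)\mathcal K^*(y)(1+|x-y|)^{-d}\|f\|_{L^2}.$$
For $L<1$ this bound is the energy estimate. Hence $w'=|B_1|^{-1}\int T(1_{B_1(y)}r)\,dy$ converges in $L^2_{loc}$, and
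$$[w'](x)\prec\int(1+|x-y|)^{-d}\,\hb(y)^{-1}\,dy\le C\frac{\log(1+\hb(x))}{\hb(x)}.$$
For the last inequality, integrate directly over $|x-y|\le\hb(x)/2$ and use (c) on the remaining dyadic annuli.

On the torus $w'=w$. If $N=\infty$, the field $w-w'$ is $A$-harmonic in $\R^d$. Moreover $\la\|w-w'\|_{x,L}^2\ra\to0$ as $L\to\infty$, by the last bound and because $w\in L^2(\hat\mu)$. So $w=w'$ by lemma \ref{L:lip}. The bound on $D$ follows from \eqref{size}.
\end{proof}

Consider two glued media on one probability space, and let $L\ge1$ be at most both periods. We say that they \emph{agree on $B=B_L(x)$} if their seams have the same trace on $B$ and if, for each component of $B\setminus\Sigma$, the two environments attached to it coincide on the whole of $B$. A prime refers to the second medium, and $\delta f=f-f'$.

\begin{Lemma}\label{L:loc}
If two glued media agree on $B_L(x)$, then at $x$, for every $\beta<1$,
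$$[\delta v]+[\delta q]\prec L^{-d/2},\qquad[\delta D]\prec L^{-\beta}.$$
If in addition $h=h'$ on $B_1(x)$, then at $x$
$$[\delta g]+[\delta j]+[\delta r]\prec(\hb+L)^{-d/2},\qquad\text{and}\qquad[\delta\varphi]+[\delta S]\prec L^{1-d/2}\ \text{ if }d\ge3.$$
\end{Lemma}

\begin{proof}
We may assume $L\ge16$. Fix one of the boundedly many components of $B\setminus\Sigma$. Let $f$ be the whole-space field $v$ or $q$ of its environment. For $f=v$, the difference $\delta f$ is harmonic in $B$ for this environment. By (a) and case (2) of lemma \ref{L:weak}, $[\delta f]\prec L^{-d/2}$ on $B_{L/2}(x)$. The same holds for $f=q$, since $\delta q=A\,\delta v$.

Next, $\delta(v+D)$ is $A$-harmonic in $B$ for the glued medium. By lemma \ref{L:decay} and (c), the average of its modulus over $B_{L/2}(x)$ is $\prec L^{-\beta}$. Case (1) of lemma \ref{L:weak} gives the bound on $\delta D$.

Finally, let $\zeta$ be $\gamma_1$ or one of its first derivatives. It suffices to prove
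$$[\delta f*\zeta^t](x)\prec(t+L)^{-d/2},$$
both for constant $t$ and for $t=h(\cdot)$. Where $t\ge L$ this is (a). Where $t\le L$, let $\chi$ be a smooth cut-off supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. The part $\zeta^t\chi(\cdot/L)$ of the kernel is estimated by (b), applied to $1_{B_{L/3}(x)}\delta f$. The other part is estimated by (a), because $\|\zeta\,(1-\chi(t\,\cdot/L))\|_{W^{2d,1}}\le C(t/L)^{d/2}$.
\end{proof}

\subsubsection{Means and fluctuations of local fields}

Let $Y$ be a field defined by the same formula for all glued media, and let $a,b\ge0$. We say that $Y$ has \emph{type $(a,b)$} if $[Y]_1\prec\hb^{-a}$ and if
$$[\delta Y]_1(x)\prec\hb(x)^{-a}L^{-b}$$
whenever two media agree on $B_L(x)$ and $h=h'$ on $B_1(x)$. We say that $Y$ has \emph{periodic type $(a,b)$} if this holds for periodic media with the same seams.

For $x\in[-N/2,N/2)^d$, let $R(x)$ be the second smallest of the numbers $1+|x_k|$; the smallest is $\hb(x)$. Sums over $L$ run over $1,2,4,\dots$

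\begin{Lemma}\label{L:sum}
Consider the periodic medium.
\begin{enumerate}
\item[(1)] Let $Y$ have periodic type $(a,b)$. Let $f$ be deterministic, with $|f|\le1$, and supported in a ball of $T^d_N$ of radius $t\in[1,N]$. Then
$$\int_{T^d_N}f\,(Y-\la Y\ra)\prec
\begin{cases}
\sum_{L\le t}(tL)^{(d-1)/2}L^{(1-a)_+-b}&\text{if }a>1/2,\ a\ne1,\\
\sum_{L\le t}(tL)^{d/2}L^{-b}&\text{if }a=0.
\end{cases}$$
\item[(2)] Let $Y$ have type $(a,b)$, with $[Y]_1\prec\hb^{-a-b}$. Let $F_i(x_i)$ be the mean of $Y(x)$ in the $i$-th interface medium. Then
$$\Big[\la Y\ra-\sum_iF_i\Big]_1\le C\hb^{-a}R^{-b}\qquad\text{on }[-N/2,N/2)^d.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We localize scale by scale, in the spirit of \cite{GO15,AKM19}. Cut the torus into equal cubes $c$, with centers $x_c$ and diameter in $[1/2,1]$. Let $Y_c=\int_cfY$, and let $Y_c^L$ be its conditional expectation given the restriction of $\eta$ to $B_L(x_c)+N\Z^d$. Resampling $\eta$ conditionally on this restriction produces a periodic medium which agrees with the first on $B_L(x_c)$. By Jensen's inequality,
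$$Y_c-Y_c^L\prec\hb(x_c)^{-a}L^{-b}.$$
Write $Y_c-\la Y_c\ra$ as the sum of $Y_c^1-\la Y_c\ra$, of the increments $Y_c^L-Y_c^{L/2}$ for $2\le L\le t$, and of a remainder.

For a given $L$, group the cubes meeting the support of $f$ into blocks $P$ of side comparable to $L$. The block sums are centered. By the unit range, they split into a bounded number of families of independent variables. By the Marcinkiewicz--Zygmund inequality, the contribution of scale $L$ is
$$\prec L^{-b}\Big(\sum_P\Big(\int_P\hb^{-a}\Big)^2\Big)^{1/2}.$$
By the triangle inequality, the remainder obeys the same bound as the last scale. If $a=0$, there are $O((t/L)^d)$ blocks, each of volume $O(L^d)$. Otherwise, for each integer $k\ge0$ there are $O((t/L)^{d-1})$ blocks at a distance from $\Sigma$ between $kL$ and $(k+1)L$. For these, $\int_P\hb^{-a}\le CL^{d-1+(1-a)_+}(1+k)^{-a}$. Since $2a>1$, the sum over $k$ converges.

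(2) If $R(x)<16\hb(x)$, every term is $O(\hb^{-a}R^{-b})$. Otherwise let $h(x)=|x_i|$ and $B=B_{R/4}(x)$. This ball meets only the seam $x_i=0$. The two environments attached to it differ by the translation $Ne_i$, and $B$ is at distance more than $1$ from $B+Ne_i$. Their restrictions to $B$ are thus independent, and have the same joint law as those of $\eta^+$ and $\eta^-$. So the periodic and interface media can be coupled to agree on $B$. This gives $[\la Y\ra-F_i]_1\le C\hb^{-a}R^{-b}$. For $k\ne i$ one has $[F_k]_1\le CR^{-a-b}$.
\end{proof}

When $d\ge3$ we shall apply this lemma to averages of $w$. By \eqref{comm},
$$(A-\sigma)w+r=Y^0-\Div V,\qquad Y^0=\tr(I+\nabla\varphi^*)\,r+\tr r^*w,$$
where $V$ collects the fields $S_k^*w+\varphi_k^*(Aw+r)$. By \eqref{size} and lemmas \ref{L:decay} and \ref{L:loc},
\begin{equation}\label{YV}
\begin{aligned}
[Y^0]_1&\prec\hb^{-d/2},&\qquad[\delta Y^0]_1&\prec(\hb+L)^{-d/2}+\hb^{-d/2}L^{-b},\\
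[V]_1&\prec\hb^{-5/6},&[\delta V]_1&\prec L^{1-d/2}+L^{-b},
\end{aligned}
\end{equation}
for any pair of media as in the definition of type which satisfies $[\delta D]\prec L^{-b}$.

Let $\Gamma$ be the Fourier multiplier on $T^d_N$ with symbol $\Gamma(k)=k\otimes k/(k\cdot\sigma k)$ and $\Gamma(0)=0$. Since $\sigma w+Y^0-\Div V$ is solenoidal, $w=-\Gamma(Y^0-\Div V)$. Thus, for $1\le s\le N$,
\begin{equation}\label{rep}
w*\rho^s=-k_s*Y^0+\nabla k_s*V,\qquad|\nabla^mk_s(y)|\le C(s+|y|)^{-d-m}\quad(m=0,1).
\end{equation}
Here $k_s$ is the Hessian of the periodic Green function of $\Div\sigma\nabla$, convolved with $\rho^s$. We always split these kernels over a ball of radius $s$ and dyadic annuli of radii $t\ge s$. On these sets they are $O(t^{-d})$ and $O(t^{-d-1})$.

\subsubsection{Proof of theorem \ref{T:main} (ii)}

\paragraph{Improved locality.}
Let $d\ge3$. We claim that two periodic media with the same seams which agree on $B_L(x)$ satisfy
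\begin{equation}\label{opt}
[\delta D](x)\prec L^{-d/2}.
\end{equation}
Suppose that this is known with $L^{-b}$ on the right, where $3/4\le b\le d/2-3/4$. For $b=3/4$ it is lemma \ref{L:loc}. By \eqref{YV}, $Y^0$ has periodic type $(3/4,b)$ and $V$ has periodic type $(0,b-1/4)$. By lemma \ref{L:sum} (1), the annulus of radius $t$ contributes $\prec t^{-b-3/4}$ to the fluctuation of \eqref{rep}. Hence
$$(w-\la w\ra)*\rho^s\prec s^{-b-3/4}.$$
Since $\la w\ra=\la w'\ra$, the same bound holds for $\delta w*\rho^s$. On $B_{L/2}(x)$ we have $[\delta\nabla\varphi]\prec L^{-d/2}$ by lemma \ref{L:loc}. Case (2) of lemma \ref{L:weak}, applied to $\delta(v+D)=\delta(\nabla\varphi+w)$, gives $[\delta D](x)\prec L^{-b-3/4}$. Finitely many such steps, the last one with $b=d/2-3/4$, prove \eqref{opt}.

\paragraph{The quadratic term.}
The field $\tr r^*D$ has periodic type $(5/6,d/2-1/6)$. This follows from \eqref{size} and lemmas \ref{L:decay} and \ref{L:loc} with $\beta=5/6$, together with \eqref{opt} when $d\ge3$. By \eqref{id} and lemma \ref{L:sum} (1),
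$$\sigma_N-\la\sigma_N\ra-\Xi_N\prec N^{-d}N^{(d-1)/2}\sum_{L\le N}L^{-1/6}\le CN^{-(d+1)/2}.$$

\paragraph{The linear term.}
By lemma \ref{L:layer}, $\Xi_N=\fint_Q(j-\sigma g)$. For $1\le\ell\le N$, the field $\ell^{-1/4}1_{\{h\le\ell\}}(j-\sigma g)$ is centered. It has type $(3/4,(d-1)/2)$, uniformly in $\ell$, by \eqref{size} and lemma \ref{L:loc}. So lemma \ref{L:sum} (1) gives
$$N^{-d/2}\int_{Q\cap\{h\le\ell\}}(j-\sigma g)\prec(\ell/N)^{1/4}.$$
For $\ell=N$ this is the bound on $\Xi_N$. Now take $\ell=\eps N$. By \eqref{layer}, the remaining part of $N^{d/2}\Xi_N$ is the integral of $N^{d/2}(v,q)(N\cdot)$ against a Schwartz function which depends on $\eps$ but not on $N$. By theorem \ref{T:GO} it converges in law to a centered Gaussian matrix. The neglected part is $O(\eps^{1/4})$ in $L^2(\mu)$, uniformly in $N$. Hence $N^{d/2}\Xi_N$ also converges to a centered Gaussian matrix. \qed

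\subsubsection{Proof of theorem \ref{T:main} (i)}

\paragraph{Dimension two.}
Let $1/2<\beta<1$. The field $Y=\tr r^*D$ has type $(\beta,\beta)$, and $[Y]_1\prec\hb^{-2\beta}$. By \eqref{id} and lemma \ref{L:sum} (2),
$$\la\sigma_N\ra-\sigma=\frac1N\sum_i\int_{-N/2}^{N/2}F_i+O(N^{-2\beta})=\frac{\sigma^{(1)}}N+O(N^{-2\beta}),$$
since $\sum_i\int_\R F_i=\sigma^{(1)}$ by \eqref{s1}. From now on $d\ge3$.

\paragraph{The field created by the seams.}
By \eqref{YV} with $b=5/6$, the field $Y^0$ has type $(5/4,1/4)$, and $[Y^0]_1\prec\hb^{-3/2}$. Let $F_i^0$ be its mean in the $i$-th interface medium, restricted to $|x_i|\le N/2$ and regarded as periodic. The two parts of lemma \ref{L:sum} give
$$\int f\Big(Y^0-\sum_iF_i^0\Big)\prec t^{d-5/4}$$
for $|f|\le1$ supported in a ball of radius $t$. By (c), the integral of $|V|$ over such a ball is $\prec t^{d-5/6}$. Since $F_i^0$ depends only on $x_i$, we have $\Gamma F_i^0=\Gamma(e_i)(F_i^0-\fint F_i^0)$. Thus \eqref{rep} gives
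$$w*\rho^s+\sum_i\Gamma(e_i)\Big(F_i^0*\rho^s-\frac1N\int_{-N/2}^{N/2}F_i^0\Big)\prec s^{-5/4}.$$
Put $M=\sum_i\Gamma(e_i)\int Y^0\,d\hat\mu$, the $i$-th term being computed in the $i$-th interface medium. Suppose that $s\ge1$ and $B_s(y)\subset B_{h(x)/2}(x)$. The decay of $F_i^0$ then gives
\begin{equation}\label{mean}
w*\rho^s(y)-M/N\prec s^{-5/4}.
\end{equation}

\paragraph{Removing this field.}
Define $\check D$ by
$$I+v+\check D=(I+v+D)(I-M/N),$$
so that $\check D=D$ if $N=\infty$. The left side is $A$-harmonic in $\R^d$, and $[\check D-D]\prec N^{-1}$. We claim that
\begin{equation}\label{check}
[\check D]\prec\hb^{-5/4},\qquad\text{and}\qquad[\delta\check D](x)\prec L^{-7/6}\ \text{ if two media agree on }B_L(x).
\end{equation}
For the first bound, let $N<\infty$ and $h(x)\ge16$; smaller values of $h$ are trivial. In $B_{h(x)/2}(x)$ the field
$$\check D=(w-M/N)-g-(v+D)M/N$$
is $A$-harmonic. It satisfies condition (2) of lemma \ref{L:weak} with $b=5/4$, by \eqref{mean}, \eqref{size}, (a) and lemma \ref{L:decay}. This proves the bound for periodic media. For the $i$-th interface medium, fix $x_i$ and put $x_k=-N/2$ for $k\ne i$. Use the coupling of lemma \ref{L:sum} (2) together with lemma \ref{L:loc}, and let $N\to\infty$.

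For the second bound, on $B_{L/2}(x)$ we have both $[\delta\check D]\prec L^{-5/6}$ and $[\delta\check D]\prec\hb^{-5/4}+(\hb')^{-5/4}$. By (c),
$$\fint_{B_{L/2}(x)}|\delta\check D|\prec\frac1L\int_0^\infty\min(L^{-5/6},t^{-5/4})\,dt\le CL^{-7/6}.$$
Case (1) of lemma \ref{L:weak}, applied to $\delta(v+\check D)$, completes the proof of \eqref{check}.

\paragraph{Faces and edges.}
Let $Y=\tr r^*\check D$. Taking $\xi=\check D$ in \eqref{id0}, we obtain
\begin{equation}\label{id2}
(\la\sigma_N\ra-\sigma)(I-M/N)=\fint_Q\la Y\ra.
\end{equation}
By \eqref{check}, $Y$ has type $(7/6,7/6)$ and $[Y]_1\prec\hb^{-7/3}$. Its means $F_i$ in the interface media satisfy
$$\frac1N\sum_i\int_{-N/2}^{N/2}F_i=\frac{\sigma^{(1)}}N+O(N^{-7/3}).$$
Put $E_N=\la Y\ra-\sum_iF_i$. By lemma \ref{L:sum} (2), $[E_N]_1\le C\hb^{-7/6}R^{-7/6}$. Therefore, for $K\ge1$,
\begin{equation}\label{tail}
N^{2-d}\int_{T^d_N\cap\{R>K\}}|E_N|\le CK^{-1/6}.
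\end{equation}

On $\{R\le K\}$, two coordinates $x_i,x_k$ are bounded by $K$. The points at which a third coordinate is at most $\sqrt N$ in modulus contribute $O(K^2N^{d-5/2})$ to the integral of $E_N$. Around any other point, for large $N$, the ball of radius $\sqrt N/2$ meets exactly two seams. The restrictions to this ball of the four adjacent environments are independent. Take two such points, for periods $N\le N'$, with the same $(x_i,x_k)$. After a translation, the two media can be coupled to agree on this ball. So the two means of $Y$ differ by $O(N^{-7/12})$ in $L^1$ of the unit ball. Hence $E_N$ converges on these points, uniformly in this sense, to a function of $(x_i,x_k)$ alone. It follows that $N^{2-d}\int_{\{R\le K\}}E_N$ converges.

With \eqref{tail}, this shows that $N^{2-d}\int_{T^d_N}E_N$ has a limit $E$. Equation \eqref{id2} becomes
$$(\la\sigma_N\ra-\sigma)(I-M/N)=\frac{\sigma^{(1)}}N+\frac E{N^2}+o(N^{-2}).$$
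This is the expansion, with $\sigma^{(2)}=E+\sigma^{(1)}M$. \qed

\subsection{Applications}\label{S:app}

Small contrast is used formally in \cite{CJOX24} to test non-degeneracy. Theorem \ref{T:rate} allows us to exchange such an expansion with the limit in $N$.

Let $A=(1+zb)I$, with $b$ a bounded stationary scalar field, and let $z$ vary in a complex domain where $\operatorname{Re}(1+zb)$ is locally uniformly positive. By the Lax--Milgram lemma, $\sigma$ and $\la\sigma_N\ra$ are holomorphic in $z$. The proof of theorem \ref{T:rate} uses only bilinear identities and the energy estimate, so it remains valid. The real and imaginary parts of the equation form a strongly elliptic system. Hence theorem \ref{T:GO} and \eqref{gno} hold, under their respective assumptions on the medium, locally uniformly in $z$.

Let $m=\fint_Qb$ and $\Theta=\nabla^2\Delta^{-1}(b-m)$ on $T^d_N$. The cell problem reads $v^N=-z\nabla\Delta^{-1}\Div(b(I+v^N))$. Iterating it gives
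\begin{equation}\label{taylor}
\operatorname{tr}\sigma_N=d+dmz-z^2\fint_Q(b-m)^2+z^3\fint_Qb\,|\Theta|^2+O(z^4),
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm.

\subsubsection{Proof of theorem \ref{T:gauss}}

A stationary Gaussian field whose covariance tends to $0$ is mixing. If $\beta>1$ we may assume $\beta<2$, and \eqref{gno} gives \eqref{H}. So theorem \ref{T:surf} applies. If $\beta<1$, the upper bound follows from \eqref{gno} and theorem \ref{T:rate}.

For the example, let $G$ be centered with covariance $c(x)=(1+|x|^2)^{-\beta/2}$, and let $b=\sin G$. The covariance of $b$ is $e^{-1}\sinh c$, so $N^\beta\operatorname{Var}m$ is bounded below. The functions $N^\beta\operatorname{tr}(\la\sigma_N\ra-\sigma)$ are holomorphic and locally bounded on $|z|<1$. By \eqref{taylor}, their coefficient of $z^2$ is $N^\beta\operatorname{Var}m$. By Vitali's theorem, they cannot tend to $0$ at every point of a real interval. \qed

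\subsubsection{Proof of theorem \ref{T:balls}}

By the symmetries of the cube, $\la\sigma_N\ra$ and $\sigma$ are multiples of $I$. The functions $N(\la\sigma_N\ra-\sigma)$ are holomorphic and locally bounded on $\operatorname{Re}z>-1$. They converge for real $z$ by theorem \ref{T:surf}. By Vitali's theorem, $c(\nu,\cdot)$ is analytic and the Taylor coefficients converge. Let $c_3(\nu)$ be the coefficient of $z^3$ in $\operatorname{tr}\sigma^{(1)}$. It suffices to show that $c_3$ extends to an entire function of $\nu$ with $c_3'(0)>0$.

\paragraph{The cubic coefficient.}
Let $J$ be the trace-free singular kernel such that $\nabla^2\Delta^{-1}f=fI/d+J*f$ on $\R^d$. It is even, homogeneous of degree $-d$, and has mean zero on spheres. On the torus $\Theta=(b-m)I/d+J_N*b$, where $J_N-J$ is smooth and $O(N^{-d})$ on bounded sets. For a Lipschitz function $f$ with compact support put
$$\Lambda(f)=\lim_{\eps\to0}\iint_{|y|,|y'|>\eps}f(y,y')\,J(y):J(y')\,dy\,dy'.$$
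The limit exists, and $\Lambda$ is continuous for the Lipschitz norm when the support is fixed. This follows from the cancellation of $J$ and from the bound
$$|f(y,y')-f(y,0)-f(0,y')+f(0,0)|\le2\operatorname{Lip}(f)\,|y|^{1/2}|y'|^{1/2}.$$

Put $\tilde b=b-\la b\ra$. Since $b^2=b$, Parseval's identity gives
$$\fint_Qb\,|\Theta|^2=\frac{m(1-m)^2}d+\la b\ra\Big(1-\frac1d\Big)m(1-m)+\fint_Q\tilde b\,|J_N*\tilde b|^2.$$
Since $\la m\ra=\la b\ra$ and $\operatorname{Var}m=O(N^{-d})$, the mean of the first two terms is a constant plus $O(N^{-d})$. Let $\kappa_\nu(y,y')=\la\tilde b(0)\tilde b(y)\tilde b(y')\ra$. It vanishes unless $|y|,|y'|\le2$, and it is Lipschitz by the formula below. Let $W_i=\max(0,y_i,y_i')-\min(0,y_i,y_i')$. The mean of the last term is the principal value
$$\iint\kappa_\nu(y,y')\,J_N(y):J_N(y')\prod_i\Big(1-\frac{W_i}N\Big)\,dy\,dy'.$$
Reading off the term of order $1/N$, we obtain
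$$c_3(\nu)=-\sum_i\Lambda(\kappa_\nu W_i).$$

\paragraph{Small intensity.}
Let $O=B_{1/2}$. For any finite family of points,
$$\Big\la\prod_k\big(1-b(x_k)\big)\Big\ra=\exp\Big(-\nu\,\Big|\bigcup_k(O+x_k)\Big|\Big).$$
The volume on the right is a bounded Lipschitz function of the points. So $\nu\mapsto\kappa_\nu$ is entire with values in Lipschitz functions, and $c_3$ is entire.

For a bounded convex open set $E$ put $\kappa^E(y,y')=|\{x:\ x,x+y,x+y'\in E\}|$. Then
$$\Lambda(\kappa^E)=\int_E|J*1_E|^2\ge0.$$
By inclusion and exclusion, $\partial_\nu\kappa_\nu|_{\nu=0}=\kappa^O$. Cut the ball into the caps $O_t^\pm=O\cap\{\pm(x_1-t)>0\}$. The hyperplane $x_1=t$ separates the points $x,x+y,x+y'$ for a set of values of $t$ of length $W_1$. Therefore
$$\kappa^OW_1=\int_{-1/2}^{1/2}\big(\kappa^O-\kappa^{O_t^+}-\kappa^{O_t^-}\big)\,dt.$$
The integrands are uniformly Lipschitz. Inside a ball the Newtonian potential has Hessian $I/d$, so $\Lambda(\kappa^O)=0$. By symmetry,
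$$c_3'(0)=d\int_{-1/2}^{1/2}\big(\Lambda(\kappa^{O_t^+})+\Lambda(\kappa^{O_t^-})\big)\,dt.$$

It remains to see that $\Lambda(\kappa^E)=0$ only if $E$ is a ball. This is the isotropic case of the Eshelby problem (see \cite{KM08}), and it has a short proof. Let $u$ be the Newtonian potential of $E$, with $\Delta u=1_E$. If $\Lambda(\kappa^E)=0$, then $\nabla^2u=I/d$ in $E$. After a translation, $\nabla u=x/d$ in $E$. Each function $x_m\partial_nu-x_n\partial_mu$ is continuous, vanishes on $\bar E$, is harmonic outside $\bar E$ and tends to $0$ at infinity. It is therefore zero. So $u$ is radial, and $E$ is a ball. Since a cap is not a ball, $c_3'(0)>0$. \qed

\begin{thebibliography}{EGMN15}

\bibitem[AKM19]{AKM19}
S.~Armstrong, T.~Kuusi and J.-C. Mourrat.
\newblock {\em Quantitative Stochastic Homogenization and Large-Scale Regularity}.
\newblock Springer, 2019.

\bibitem[AL87]{AL87}
M.~Avellaneda and F.-H. Lin.
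\newblock Compactness methods in the theory of homogenization.
\newblock {\em Comm. Pure Appl. Math.}, 40, 1987.

\bibitem[AS16]{AS16}
S.~Armstrong and C.~Smart.
\newblock Quantitative stochastic homogenization of convex integral functionals.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016.

\bibitem[BFJR24]{BFJR24}
P.~Bella, J.~Fischer, M.~Josien and C.~Raithel.
\newblock Boundary layer estimates in stochastic homogenization.
\newblock arXiv:2403.12911, 2024.

\bibitem[BP04]{BP04}
A.~Bourgeat and A.~Piatnitski.
\newblock Approximations of effective coefficients in stochastic homogenization.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 40, 2004.

\bibitem[CJOX24]{CJOX24}
N.~Clozeau, M.~Josien, F.~Otto and Q.~Xu.
\newblock Bias in the representative volume element method: periodize the ensemble instead of its realizations.
\newblock {\em Found. Comput. Math.}, 24:1305--1387, 2024.

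\bibitem[DGO20]{DGO20}
M.~Duerinckx, A.~Gloria and F.~Otto.
\newblock The structure of fluctuations in stochastic homogenization.
\newblock {\em Comm. Math. Phys.}, 377, 2020.

\bibitem[EGMN15]{EGMN15}
A.-C. Egloffe, A.~Gloria, J.-C. Mourrat and T.~N. Nguyen.
\newblock Random walk in random environment, corrector equation and homogenized coefficients: from theory to numerics, back and forth.
\newblock {\em IMA J. Numer. Anal.}, 35, 2015.

\bibitem[GN16]{GN16}
A.~Gloria and J.~Nolen.
\newblock A quantitative central limit theorem for the effective conductance on the discrete torus.
\newblock {\em Comm. Pure Appl. Math.}, 69, 2016.

\bibitem[GNO15]{GNO15}
A.~Gloria, S.~Neukamm and F.~Otto.
\newblock Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics.
\newblock {\em Invent. Math.}, 199, 2015.

\bibitem[GNO20]{GNO20}
A.~Gloria, S.~Neukamm and F.~Otto.
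\newblock A regularity theory for random elliptic operators.
\newblock {\em Milan J. Math.}, 88, 2020.

\bibitem[GNO21]{GNO21}
A.~Gloria, S.~Neukamm and F.~Otto.
\newblock Quantitative estimates in stochastic homogenization for correlated coefficient fields.
\newblock {\em Anal. PDE}, 14, 2021. Numbering as in arXiv:1910.05530.

\bibitem[GO15]{GO15}
A.~Gloria and F.~Otto.
\newblock The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations.
\newblock arXiv:1510.08290.

\bibitem[JR21]{JR21}
M.~Josien and C.~Raithel.
\newblock Quantitative homogenization for the case of an interface between two heterogeneous media.
\newblock {\em SIAM J. Math. Anal.}, 53, 2021.

\bibitem[KM08]{KM08}
H.~Kang and G.~W. Milton.
\newblock Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture.
\newblock {\em Arch. Ration. Mech. Anal.}, 188, 2008.

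\bibitem[Koz80]{Ko80}
S.~M. Kozlov.
\newblock Averaging of random operators.
\newblock {\em Math. USSR Sbornik}, 37:167--180, 1980.

\bibitem[Owh03]{Ow03}
H.~Owhadi.
\newblock Approximation of the effective conductivity of ergodic media by periodization.
\newblock {\em Probab. Theory Related Fields}, 125:225--258, 2003.

\bibitem[PV79]{PV79}
G.~Papanicolaou and S.~R.~S. Varadhan.
\newblock Boundary value problems with rapidly oscillating random coefficients.
\newblock In {\em Random Fields (Esztergom, 1979)}, Colloq. Math. Soc. J\'anos Bolyai, volume~27.

\end{thebibliography}
\end{document}
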